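\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Sharp Accuracy Requirements on Inner Iterations of\\ Jacobi-Davidson Type Methods for Large SVD Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the harmonic and refined harmonic Jacobi-Davidson SVD methods with a fixed target when each correction equation is solved to a relative residual $\eps$. Huang and Jia analyzed one outer iteration of these methods. We analyze the whole run, with subspace acceleration and all accumulated errors. Let $\kappa$ be the reciprocal relative gap of the shift-inverted problem. For the harmonic method we determine the exact worst-case convergence factor for every $\kappa$ and every $0<\eps<1$. Near the solution, our upper and lower bounds after any number of steps differ by at most a factor two. The number of outer iterations per digit is of order $\sqrt\kappa+\kappa\eps^2/(1-\eps^2)$, and as $\kappa\to\infty$ it is asymptotic to that of the exact method if and only if $\eps\kappa^{1/4}\to0$. The refined harmonic method has a sharp threshold $2\sqrt\kappa/(\kappa+1)$. Below it the method converges locally at an accelerated rate, and above it the method can stagnate for arbitrarily many steps. Stopping criteria for the inner iterations follow.
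\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A\in\mathbb R^{M\times N}$, $M\ge N$, and let $\tau>0$ be a target. We seek the singular triplet $(\sigma,u^*,v^*)$,
\[
Av^*=\sigma u^*,\qquad A^Tu^*=\sigma v^*,\qquad\|u^*\|=\|v^*\|=1,
\]
whose singular value is nearest to $\tau$. Put
\[
C=\begin{bmatrix}0&A\\A^T&0\end{bmatrix},\qquad w^*=\frac1{\sqrt2}\begin{bmatrix}u^*\\v^*\end{bmatrix}.
\]
We assume that $\sigma\ne\tau$ is a simple eigenvalue of $C$ and that
\begin{equation}\label{q}
q=\max\left\{\frac{|\sigma-\tau|}{|\lambda-\tau|}:\ \lambda\ne\sigma\text{ an eigenvalue of }C\right\}<1 .
\end{equation}
In this introduction, $\kappa=(1+q)/(1-q)$.

Hochstenbach \cite{Ho01,Ho04} adapted the Jacobi-Davidson method \cite{SV} to this problem. Each outer iteration of such a JDSVD method expands two subspaces by an approximate solution of a correction equation. These inner solves dominate the cost, so one wants the loosest inner tolerance that leaves the outer convergence essentially intact.

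For eigenvalue problems, Notay \cite{No02} studied this question without subspace acceleration. Lee and Stewart \cite{LS} analyzed the related residual Arnoldi method, without explicit accuracy requirements. Jia and Li \cite{JL14,JL15} compared one exact and one inexact expansion of the same subspace. They remarked in \cite{JL14} that an analysis accumulating all earlier perturbations seemed impossible.

Huang and Jia \cite{HJ} carried the one-step approach over to the harmonic and refined harmonic methods, HJDSVD and RHJDSVD. Their main theorem bounds the relative error of the inner solution by a multiple of the relative error of the expansion vectors. They infer that an accuracy of $10^{-4}$ to $10^{-3}$ lets the inexact methods mimic the exact ones, and that poor separation of $\sigma$ permits a looser tolerance. This remains the basis of recent work \cite{HJ24,Hu26}. The theorem gives no convergence rate, and passing from errors to computable residuals costs the condition number of the correction equation.

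Related results are known for other inexact iterations. Sharp one-step bounds \cite{dGT,Ne} give rates of steepest descent type. Flexible conjugate gradients are analyzed in \cite{GY,No00}, and Knyazev and Lashuk \cite{KL} show that variable preconditioning can destroy acceleration. G\"uttel and Nyman \cite{GN1,GN2} bound flexible GMRES in terms of its inner tolerance. Vasin and Gasnikov \cite{VG} give lower bounds for gradient methods with relative errors. To our knowledge, the exact worst-case rate as a function of both the gap and the tolerance has not been found for a Davidson type method or for flexible conjugate gradients.

In this paper we assume only that each inner solve has relative residual at most $\eps$, which is the test implemented in \cite{HJ}. We prove the following.
\begin{enumerate}
\item[(i)] The worst-case convergence factor of HJDSVD is the number $\rho(\kappa,\eps)$ defined in \eqref{defrho}. The upper bound is nonasymptotic and does not involve the dimension or the conditioning of the correction equation (Theorem~\ref{thm:main} and Corollary~\ref{cor:exact}).
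\item[(ii)] The quantity $1/(1-\rho(\kappa,\eps))$ is of order $\sqrt\kappa+\kappa\eps^2/(1-\eps^2)$. The critical tolerance for HJDSVD is thus $\kappa^{-1/4}$ (Lemma~\ref{lem:rho}).
\item[(iii)] RHJDSVD converges locally in $\cO(\sqrt\kappa)$ steps per digit if $\eps$ is a fixed fraction, less than one, of $\sqrt{1-q^2}$. It can stagnate if $\eps>\sqrt{1-q^2}$ (Theorems~\ref{thm:refined} and~\ref{thm:sharp}).
\end{enumerate}
These results justify the tolerances of \cite{HJ} over a wide range of gaps. They also show that no tolerance independent of the gap is always safe, and that poor separation calls for a \emph{tighter} tolerance. The worst case is taken over all inner solutions that pass the test, and a particular inner solver may do better.

Section~\ref{sec:methods} recalls the methods. Sections~\ref{sec:harm} and~\ref{sec:ref} analyze HJDSVD and RHJDSVD, and Section~\ref{sec:sharp} constructs the worst cases. Sections~\ref{sec:defl} and~\ref{sec:stop} treat deflation and stopping criteria, and Section~\ref{sec:concl} concludes.

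Throughout, $\|\cdot\|$ is the 2-norm, $X\preceq Y$ means that $Y-X$ is positive semidefinite, and $\avg f=\frac1\pi\int_0^\pi f(\varphi)\,d\varphi$. Arithmetic is exact.

\section{Harmonic and refined harmonic JDSVD methods}\label{sec:methods}

We use the methods of \cite{HJ}. At outer iteration $k=0,1,\dots$ there are subspaces $\cU_k\subset\mathbb R^M$ and $\cV_k\subset\mathbb R^N$, and we set $\cW_k=\cU_k\times\cV_k$. HJDSVD finds a unit vector $w\in\cW_k$ and the number $\vartheta$ nearest to $\tau$ with
\begin{equation}\label{harm}
(C-\vartheta I)w\perp(C-\tau I)\cW_k .
\end{equation}
It normalizes the two blocks of $w$ to obtain $u$ and $v$, with the sign of $v$ chosen so that $\theta=u^TAv\ge0$. RHJDSVD goes on to minimize $\|(C-\theta I)\widehat w\|$ over unit vectors $\widehat w\in\cW_k$, and recomputes $(\theta,u,v)$ from $\widehat w$. Let
\[
r=r_k=\begin{bmatrix}Av-\theta u\\A^Tu-\theta v\end{bmatrix},\qquad
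\Pi=\begin{bmatrix}I-uu^T&\\&I-vv^T\end{bmatrix}.
\]
Both methods then compute $\widetilde s\perp u$ and $\widetilde t\perp v$ with
\begin{equation}\label{test}
\left\|\Pi(C-\tau I)\begin{bmatrix}\widetilde s\\ \widetilde t\end{bmatrix}+r\right\|\le\eps\|r\|,\qquad0\le\eps<1,
\end{equation}
and add $\widetilde s$ to $\cU_k$ and $\widetilde t$ to $\cV_k$. We call any such sequence of iterations a \emph{run with tolerance $\eps$}.

\subsection{The error measure}
Define
\[
K=\frac{C-\tau I}{\sigma-\tau},\qquad H=I-K^{-1},\qquad \cY_k=K\cW_k,\qquad J=\diag(I_M,-I_N).
\]
Then $\|K^{-1}\|=1$ and $Hw^*=0$. We fix $a,b$ such that
\begin{equation}\label{ab}
0<a<1<b,\qquad a+b\le2,\qquad aI\preceq H\preceq bI\ \text{ on }\{w^*\}^\perp,
\end{equation}
and put $\kappa=b/a$. By \eqref{q}, $a=1-q$ and $b=1+q$ is always a valid choice. Since $CJ=-JC$, the vector $Jw^*$ is an eigenvector of $H$ with eigenvalue
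\[
d=\frac{2\sigma}{\sigma+\tau}\in[a,b].
\]
Note that $d\ge1/2$ unless $\tau>3\sigma$.

Harmonic extraction is Rayleigh-Ritz for the inverse \cite{PPV}. Indeed, with $x=Kw$ and $\Delta=(\vartheta-\sigma)/(\vartheta-\tau)$, condition \eqref{harm} reads
\begin{equation}\label{g}
g:=(H-\Delta I)x=(1-\Delta)Kw-w\perp\cY_k .
\end{equation}
Let $\Delta_k$ be the smallest Ritz value of $H$ on $\cY_k$. It does not increase with $k$. If $\Delta_k<a$, then $1-\Delta_k>b-1$, so this is the Ritz value that the method selects. We write $g_k$ for its residual \eqref{g} and measure the error by $\sqrt{\Delta_k}$. If $\Delta_k=0$, the method has terminated.

\subsection{The correction equation}
Put $z_+=[u^T,v^T]^T/\sqrt2$ and $z_-=Jz_+$, so that $\Pi=I-z_+z_+^T-z_-z_-^T$. Then $z_\pm\in\cW_k$ and
\begin{equation}\label{zpm}
Kz_\pm=\ell_\pm z_\pm+r_\pm,\qquad \ell_\pm=\frac{\pm\theta-\tau}{\sigma-\tau},\qquad r_+=\frac r{\sqrt2(\sigma-\tau)},\quad r_-=-Jr_+ .
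\end{equation}
The vectors $r_\pm$ lie in the range of $\Pi$ and have a common norm $\zeta$. If $\theta\ge\sigma/2$, then $|\ell_-|\ge1/2$. For $\widehat t=[\widetilde s^T,\widetilde t^T]^T/\sqrt2\in\cW_{k+1}$, the test \eqref{test} gives
\begin{equation}\label{corr}
K\widehat t=-r_++e+(r_+^T\widehat t\,)z_++(r_-^T\widehat t\,)z_-,\qquad\|e\|\le\eps\zeta .
\end{equation}
Hence $\|\widehat t\|\le\|K\widehat t\|\le2\zeta+2\zeta\|\widehat t\|$. If $\zeta\le1/4$, it follows that $|r_\pm^T\widehat t\,|\le4\zeta^2$.

\section{A convergence analysis of HJDSVD}\label{sec:harm}

\subsection{The convergence factor}
For $0\le\rho<1$ let $p_\rho(\varphi)=|1-\rho e^{i\varphi}|^2$, and recall that $\avg{\log p_\rho}=0$. Put $\psi(y)=y-1-\log y$ and
\[
\chi(y)=\min_{1\le h\le\kappa}\psi(h/y)=
\begin{cases}\psi(1/y),&0<y\le1,\\0,&1\le y\le\kappa,\\ \psi(\kappa/y),&y\ge\kappa.\end{cases}
\]
The function $y\chi'(y)$ is continuous and nondecreasing, so $\chi$ is convex in $\log y$. Define
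\begin{equation}\label{Psi}
\Psi(\kappa,\rho)=\min_{s>0}\avg{\chi(sp_\rho)}
=\min_{h}\big(\log\avg{h/p_\rho}-\avg{\log h}\big).
\end{equation}
Here $h$ ranges over the continuous functions from $[0,\pi]$ to $[1,\kappa]$, or to any positive interval with endpoint ratio $\kappa$. Both expressions equal the minimum of $\avg{\psi(h/(sp_\rho))}$ over $s$ and $h$. Let
\[
\rho_0=\rho_0(\kappa)=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}
\]
be the Chebyshev factor. We define $\rho(\kappa,\eps)$ as the root $\rho\in[\rho_0,1)$ of
\begin{equation}\label{defrho}
\Psi(\kappa,\rho)=-\log(1-\eps^2).
\end{equation}

\begin{lemma}\label{lem:rho}
The function $\Psi(\kappa,\cdot)$ vanishes on $[0,\rho_0]$ and increases strictly to infinity on $[\rho_0,1)$. Thus $\rho=\rho(\kappa,\eps)$ is well defined and continuous, and $\rho(\kappa,0)=\rho_0$. Moreover,
\begin{gather}
\frac14\max\left\{\sqrt\kappa,\frac{\kappa\eps^2}{1-\eps^2}\right\}\le\frac1{1-\rho^2}\le2\sqrt\kappa+\frac{\kappa\eps^2}{1-\eps^2},\label{order}\\
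\rho-\rho_0\ge\eps\sqrt{\frac{1-\rho^2}{1-\eps^2}},\label{loss}
\end{gather}
and for $0<\beta\le1$,
\begin{equation}\label{mimic}
\eps\le\tfrac18\beta^{5/4}\kappa^{-1/4}\quad\Longrightarrow\quad\rho(\kappa,\eps)\le\rho_0(e^{2\beta}\kappa).
\end{equation}
\end{lemma}

\begin{proof}
The average in \eqref{Psi} is continuous in $(\kappa,\rho,s)$ and tends to infinity as $s\to0$ or $s\to\infty$, locally uniformly in $(\kappa,\rho)$. So $\Psi$ is continuous. It vanishes exactly when $p_\rho(\pi)/p_\rho(0)\le\kappa$, that is, when $\rho\le\rho_0$.

For $\rho'<\rho$, the function $\log p_{\rho'}$ is a Poisson average of $\log p_\rho$. Jensen's inequality gives $\avg{\chi(sp_{\rho'})}\le\avg{\chi(sp_\rho)}$. Equality forces $sp_\rho$ to take its values in $[1,\kappa]$, which is impossible for $\rho>\rho_0$. This proves strict monotonicity.

Let $h$ be a minimizer in \eqref{Psi}, extended evenly, and let $\phi$ be the outer function with $|\phi|^2=h$ on the unit circle. Then $1\le|\phi|^2\le\kappa$ in the disk and $|\phi(0)|^2=\exp\avg{\log h}$. By Parseval's identity,
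\[
\frac{\phi(z)}{\phi(0)(1-\rho z)}=1+\sum_{j\ge1}c_jz^j,\qquad\sum_{j\ge1}|c_j|^2=e^\Psi-1 .
\]
Take $z=\rho$ and write $L=1/(1-\rho^2)$. We get $\kappa^{-1/2}L\le1+\sqrt{(e^\Psi-1)L}$, and hence $L\le2\sqrt\kappa+\kappa(e^\Psi-1)$. So $\Psi\to\infty$ as $\rho\to1$, and the upper bound in \eqref{order} holds.

The choice $h=p_{\rho_0}$ gives $e^\Psi-1\le(\rho-\rho_0)^2/(1-\rho^2)$, which is \eqref{loss}. Together with $1-\rho_0\le2/\sqrt\kappa$, this yields the lower bound in \eqref{order}.

Finally, let $\kappa'=e^{2\beta}\kappa$ and $p=p_{\rho_0(\kappa')}$, so that $p(\pi)/p(0)=\kappa'$. For every $s$, either $sp(0)\le e^{-\beta}$ or $sp(\pi)\ge e^\beta\kappa$. For $0\le\varphi\le\sqrt{2\beta/\kappa'}$,
\[
\frac{p(\pi)}{p(\pi-\varphi)}\le\frac{p(\varphi)}{p(0)}\le1+\frac{\kappa'\varphi^2}4\le e^{\beta/2}.
\]
Thus $\chi(sp)\ge\psi(e^{-\beta/2})\ge\beta^2/10$ on an interval of length $\sqrt{2\beta/\kappa'}$. It follows that $\Psi(\kappa,\rho_0(\kappa'))\ge\beta^{5/2}/(61\sqrt\kappa)$. Under the hypothesis of \eqref{mimic}, this exceeds $\frac{64}{63}\eps^2\ge-\log(1-\eps^2)$.
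\end{proof}

\subsection{Inner residuals and subspace expansion}
We first convert the test \eqref{test} into an angle condition.

\begin{lemma}\label{lem:angle}
There is an absolute constant $c_0$ such that, in HJDSVD, if $0<\Delta_k<a$ and $c_0\Delta_k<d$, then
\[
\dist(g_k,\cY_{k+1})\le(\eps+c_0\Delta_k/d)\|g_k\|,\qquad
|\ell_+-1|\le c_0\Delta_k/d,\qquad\|r_k\|\le3|\sigma-\tau|\sqrt{\Delta_k}.
\]
\end{lemma}

\begin{proof}
Drop the index $k$ and put $\eta=\Delta/d$ and $\mu=1-\Delta$. We may take $\eta$ below any fixed absolute constant, and $\Delta\le2\eta$. All $\cO$-constants in this proof are absolute.

From $H^2\preceq2H$ we get $\|g\|^2\le(1-\mu^2)\|x\|^2$. Also $w=\mu x-g$ with $g\perp x$, so $1=\mu^2\|x\|^2+\|g\|^2$. Hence
\[
\|g\|^2\le1-\mu^2\le2\Delta,\qquad w^TKw=(1-\|g\|^2)/\mu=1+\cO(\Delta).
\]
Since $|\sigma-\tau|\le2\sigma/d$, both $\vartheta$ and $w^TCw$ equal $\sigma(1+\cO(\eta))$. In particular, both blocks of $w$ are nonzero, no sign is changed, and $\theta\ge w^TCw\ge\sigma/2$.

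Let $\widehat r=(C-\vartheta I)w=(\sigma-\tau)g/\mu$. As $Jw\in\cW$, the vector $\widehat r$ is orthogonal to
\[
(C-\tau I)Jw=-J\big(\widehat r+(\vartheta+\tau)w\big).
\]
As $CJ$ is skew-symmetric, $\widehat r^TJw=-\vartheta\,w^TJw$. Therefore
\[
w^TJw=\frac{\widehat r^TJ\widehat r}{\vartheta(\vartheta+\tau)}=\cO(\eta).
\]
So $w=c_+z_++c_-z_-$ with $c_+=1+\cO(\eta)$ and $c_-=\cO(\eta)$.

By \eqref{g} and \eqref{zpm}, $\Pi g=\mu(c_+r_++c_-r_-)$ and $z_+^Tg=c_+(\mu\ell_+-1)$. The first relation gives $\zeta\le(1+\cO(\eta))\|g\|$, and with it the bound on $\|r\|$. The second gives $\ell_+=1+\cO(\sqrt\eta)$. Now $0=g^TKz_+=\ell_+z_+^Tg+g^Tr_+$ shows that $z_+^Tg=\cO(\Delta)$, so in fact $\ell_+=1+\cO(\eta)$.

Let $P$ be the orthogonal projector onto $\cY_k^\perp$. Then $Pw=-g$ and $Pz_-=-Pr_-/\ell_-=\cO(\|g\|)$. Hence $Pz_+=-g+\cO(\eta\|g\|)$. By \eqref{zpm} and \eqref{corr},
\[
PK(\widehat t+z_+)=Pe+(\ell_++r_+^T\widehat t\,)Pz_++(r_-^T\widehat t\,)Pz_-=-g+Pe+\cO(\eta\|g\|).
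\]
The left side belongs to $\cY_{k+1}$, and $\|e\|\le(\eps+\cO(\eta))\|g\|$.
\end{proof}

\subsection{Accumulation of the errors}
With exact expansions the residuals $g_k$ are mutually orthogonal. With inexact ones we control their Gram matrix in two ways. The angle condition bounds its determinant from below, and the next lemma compares it with a matrix whose inverse is tridiagonal.

\begin{lemma}\label{lem:gram}
Let $a>\Delta_0\ge\dots\ge\Delta_n>0$ be the smallest Ritz values of $H$ on nested subspaces $\cY_0\subset\dots\subset\cY_n$. Scale the Ritz vectors $x_k$ so that $x_k^Tw^*=1$, and let $g_k=(H-\Delta_kI)x_k$. Put $G=[g_0,\dots,g_n]$, $\Gamma=[\Delta_{\max(j,k)}]_{j,k=0}^n$ and $\xi=1-\Delta_0/a$. Then
\[
a\xi^2\,\Gamma\preceq G^TG\preceq b\xi^{-2}\,\Gamma .
\]
\end{lemma}

\begin{proof}
The scaling is possible because $\Delta_k<a$. Fix $c\in\mathbb R^{n+1}$ and let $g=Gc$. For $0\le s\le\Delta_0$ put
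\begin{gather*}
x(s)=\sum_{\Delta_k>s}c_kx_k,\qquad\gamma(s)=x(s)^Tw^*,\\
W(s)=\int_s^{\Delta_0}\|x(t)\|^2dt,\qquad V(s)=\int_s^{\Delta_0}W(t)\,dt.
\end{gather*}
Then $c^T\Gamma c=\int_0^{\Delta_0}\gamma^2$. For $j\le k$ we have $x_j^THx_k=\Delta_kx_j^Tx_k$, which gives
\[
W(s)=x(s)^T(H-sI)x(s).
\]
Since $H\succeq a(I-w^*w^{*T})$, we have $W\ge(a-s)\|x(s)\|^2-a\gamma^2$. This says that $\big(W/(a-s)\big)'\ge-a\gamma^2/(a-s)^2$ almost everywhere. Integrating, and using $\|x(s)\|\ge|\gamma(s)|$, we obtain
\begin{equation}\label{W0}
c^T\Gamma c\le W(0)\le\xi^{-2}c^T\Gamma c .
\end{equation}

Let $\cY_{n+1}$ be the whole space and $\Delta_{n+1}=0$. Suppose $\Delta_l\le s<\Delta_{l-1}$. Let $P_l$ be the orthogonal projector onto $\cY_l$ and $H_l$ the compression of $H$ to $\cY_l$. Then $P_lg_k=0$ for $k\ge l$. For $j\le k<l$,
\[
(P_lg_j)^TP_lg_k=x_j^T(H_l-sI)^2x_k-(\Delta_k-s)^2x_j^Tx_k .
\]
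Summation gives the identity
\begin{equation}\label{ident}
\|P_lg\|^2=\|(H_l-sI)x(s)\|^2-2V(s).
\end{equation}
For $s=0$ it yields $\|g\|^2\le\|Hx(0)\|^2\le bW(0)$. With \eqref{W0}, this is the upper bound.

By interlacing, $H_l$ has the eigenvalue $\Delta_l\le s$, and all its other eigenvalues are at least $a$. So $(H_l-sI)^2\succeq(a-s)(H_l-sI)$, and \eqref{ident} gives
\begin{equation}\label{gron}
(a-s)W(s)-2V(s)\le\|g\|^2,\qquad0\le s<\Delta_0 .
\end{equation}
Equivalently, $\big(V/(a-s)^2\big)'\ge-\|g\|^2/(a-s)^3$. Integration gives $2V(0)\le(\xi^{-2}-1)\|g\|^2$. Now \eqref{gron} at $s=0$ shows that $aW(0)\le\xi^{-2}\|g\|^2$. With \eqref{W0}, this is the lower bound.
\end{proof}

The next lemma says that Chebyshev polynomials are extremal for the penalty $\chi$. It is close in spirit to the moment inequalities for equilibrium measures in \cite{BLP}. The polynomial $P$ in it is the discrete minimax polynomial familiar from \cite{Gr79}.

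\begin{lemma}\label{lem:poly}
Let $n\ge1$ and $0<\lambda_0<\dots<\lambda_n$. There are $\rho\in(0,1)$ and a polynomial $P$ of degree $n$ such that
\[
P(0)=1,\qquad|P(\lambda_j)|=\frac{2\rho^n}{1+\rho^{2n}}\quad(0\le j\le n),\qquad n\Psi(\kappa,\rho)\le\sum_{j=0}^n\chi(\lambda_j).
\]
\end{lemma}

\begin{proof}
Let $L_j$ be the Lagrange basis for the nodes. The sign of $L_j(0)$ is $(-1)^j$, and $\sum_jL_j(0)=1$. So $m=1/\sum_j|L_j(0)|$ is less than one, and $P=m\sum_j(-1)^jL_j$ satisfies $P(0)=1$ and $P(\lambda_j)=(-1)^jm$. Define $\rho$ by $m=2\rho^n/(1+\rho^{2n})$. With the Chebyshev polynomial $T_n$, put
\[
P_0(y)=m\,T_n\!\left(\frac{1+\rho^2-y/s}{2\rho}\right),
\]
where $s>0$ is chosen so that $P_0$ and $P$ have the same leading coefficient. Then $P_0(0)=1$ and $P_0(sp_\rho(\varphi))=m\cos n\varphi$. Let $\omega_j=sp_\rho(j\pi/n)$. Then $P_0(\omega_j)=P(\lambda_j)$, and $\omega_1,\dots,\omega_{n-1}$ are the critical points of $P_0$.

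Fix $\alpha\in(0,\pi)$. For $i=1,\dots,n$, the polynomial $P-m\cos\alpha$ has a root $y_i\in(\lambda_{i-1},\lambda_i)$, and $P_0-m\cos\alpha$ has a root $y_i^0\in(\omega_{i-1},\omega_i)$. Put $\delta_i=\log(y_i/y_i^0)$. The two polynomials have equal leading and constant coefficients, so $\sum_i\delta_i=0$. For $1\le j<n$ we also have
\[
\sum_i\log|1-\lambda_j/y_i|=\sum_i\log|1-\omega_j/y_i^0|,\qquad\sum_i\frac1{\omega_j-y_i^0}=0 .
\]
The function $\log|1-e^t|$ is concave on each half-line, and $\lambda_j/y_i$ and $\omega_j/y_i^0$ lie on the same side of $1$. The tangent inequality therefore gives
\begin{equation}\label{tangent}
0\le\sum_i\frac{\omega_j}{\omega_j-y_i^0}\left(\log\frac{\lambda_j}{\omega_j}-\delta_i\right)=\omega_j\sum_i\frac{\delta_i}{y_i^0-\omega_j}.
\end{equation}

The numbers $c_i=y_i^0\chi'(y_i^0)$ are nondecreasing in $i$. Consider the partial fraction expansion
\[
R(y)=\frac{\sum_ic_i/(y-y_i^0)}{\sum_i1/(y-y_i^0)}=R(\infty)+\sum_{j=1}^{n-1}\frac{\beta_j}{y-\omega_j},\qquad
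\beta_j=\frac{\sum_i(c_i-c_j)/(y_i^0-\omega_j)}{\sum_i(y_i^0-\omega_j)^{-2}} .
\]
Every term in the numerator of $\beta_j$ is nonnegative, and $R(y_i^0)=c_i$. So \eqref{tangent} and $\sum_i\delta_i=0$ imply $\sum_ic_i\delta_i\ge0$. Convexity of $\chi$ in $\log y$ now gives
\[
\sum_{i=1}^n\chi(y_i^0)\le\sum_{i=1}^n\chi(y_i)\le\sum_{j=0}^n\chi(\lambda_j).
\]
For the last step, bound $\chi(y_i)$ by $\chi(\lambda_{i-1})$ if $y_i\le1$, and by $\chi(\lambda_i)$ otherwise. No node is used twice.

Finally, average over $\alpha$. We have $y_i^0=sp_\rho(\varphi_i)$, where $\varphi_i$ sweeps $((i-1)\pi/n,i\pi/n)$ at speed $1/n$. The left side therefore averages to $n\avg{\chi(sp_\rho)}\ge n\Psi(\kappa,\rho)$.
\end{proof}

We now read the error off a corner entry of the inverse of a tridiagonal matrix, using polynomial approximation as in \cite{DMS}. Describing a perturbed process by an exact one with a modified spectrum is an idea of Greenbaum \cite{Gr89}.

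\begin{lemma}\label{lem:core}
Let $G=[g_0,\dots,g_n]$, $n\ge1$, and let $\Gamma=[\Delta_{\max(j,k)}]$ with all $\Delta_k>0$. Suppose that $\alpha\Gamma\preceq G^TG\preceq\kappa\alpha\Gamma$ for some $\alpha>0$. Let $\cY_1,\dots,\cY_n$ be subspaces with $g_j\perp\cY_k$ for $j\ge k$, and suppose that
\[
\dist(g_k,\cY_{k+1})\le\eps_k\|g_k\|,\quad\eps_k<1\quad(k<n),\qquad\prod_{k<n}(1-\eps_k^2)\ge(1-\eps^2)^n .
\]
Then $\sqrt{\Delta_n/\Delta_0}\le2\rho^n/(1+\rho^{2n})$ with $\rho=\rho(\kappa,\eps)$.
\end{lemma}

\begin{proof}
Let $D=\diag(\|g_k\|)$. The matrix $D^{-1}G^TGD^{-1}$ has trace $n+1$. Let $\gamma_0\ge\dots\ge\gamma_n$ be its eigenvalues. The vectors $g_{k+1},\dots,g_n$ lie in $\cY_{k+1}^\perp$, so the squared distance from $g_k$ to their span is at least $(1-\eps_k^2)\|g_k\|^2$. Hence $\prod_j\gamma_j\ge(1-\eps^2)^n$, and
\[
\sum_j\psi(\gamma_j)\le-n\log(1-\eps^2).
\]
In particular, $\Gamma$ is positive definite. With $U$ the upper triangular matrix of ones and $\Delta_{n+1}=0$, we have $\Gamma=U\diag(\Delta_k-\Delta_{k+1})U^T$. So $X=\alpha D^{-1}\Gamma D^{-1}$ has an unreduced tridiagonal inverse, with eigenvalues $0<\lambda_0<\dots<\lambda_n$. Monotonicity of eigenvalues gives $1/\lambda_j\le\gamma_j\le\kappa/\lambda_j$, and thus $\chi(\lambda_j)\le\psi(\gamma_j)$.

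Take $P$ and its parameter $\rho'$ from Lemma~\ref{lem:poly}. Then $\Psi(\kappa,\rho')\le-\log(1-\eps^2)$, so $\rho'\le\rho$. The matrix $X-XP(X^{-1})$ is a polynomial of degree $n-1$ in $X^{-1}$, so its $(0,n)$ entry vanishes. Therefore
\[
X_{0n}=\big(X^{1/2}P(X^{-1})X^{1/2}\big)_{0n}\le\frac{2\rho^n}{1+\rho^{2n}}\sqrt{X_{00}X_{nn}} .
\]
It remains to note that $X_{0n}/\sqrt{X_{00}X_{nn}}=\sqrt{\Delta_n/\Delta_0}$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Consider a run of HJDSVD with tolerance $\eps$. Suppose that $0<\Delta_0<a$ and $\eps_0:=\eps+c_0\Delta_0/d<1$, with $c_0$ from Lemma~\ref{lem:angle}. Then for every $n$,
\begin{equation}\label{main}
\sqrt{\frac{\Delta_n}{\Delta_0}}\le\frac{2\rho^n}{1+\rho^{2n}},\qquad\rho=\rho\big(\kappa(1-\Delta_0/a)^{-4},\,\eps_0\big),
\end{equation}
and $\|r_n\|\le3|\sigma-\tau|\sqrt{\Delta_n}$. Moreover, for each $\rho'>\rho(\kappa,\eps)$ there is a constant $c$, depending only on $\rho',\kappa,\eps,\eps_0$ and $\Delta_0/a$, such that $\sqrt{\Delta_n/\Delta_0}\le c\,(\rho')^n$ for all $n$.
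\end{theorem}

\begin{proof}
We may assume $n\ge1$ and $\Delta_n>0$. Since $\Delta_k\le\Delta_0$, Lemma~\ref{lem:angle} gives $\dist(g_k,\cY_{k+1})\le\eps_0\|g_k\|$ at every step, as well as the residual bound. Lemmas~\ref{lem:gram} and~\ref{lem:core} give \eqref{main}.

For the last claim, use \eqref{main} and the continuity of $\rho(\cdot,\cdot)$ to choose $m$ such that
\[
\rho\big(\kappa(1-\Delta_m/a)^{-4},\,\eps+c_0\Delta_m/d\big)\le\rho' .
\]
This $m$ depends only on the listed quantities. Then apply \eqref{main} from iteration $m$ on.
\end{proof}

For $a=1-q$, the condition $\Delta_0<a$ says that the initial harmonic Ritz value lies on the side of $\sigma$ and is nearer to $\tau$ than every unwanted eigenvalue of $C$. It cannot be relaxed to $\Delta_0\le a$, since the method could then start at an unwanted triplet. If $\eps\le1/2$, $\tau\le3\sigma$ and $a\le1/(4c_0)$, it already implies $\eps_0<1$.

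Lemmas~\ref{lem:gram} and~\ref{lem:core} do not use the SVD structure. They apply to any Davidson type method for an extreme eigenvalue of a symmetric matrix that satisfies the angle condition. Lemma~\ref{lem:core} alone applies to fully orthogonalized flexible conjugate gradients, with $\Delta_k$ the squared energy norm of the error.

\section{A convergence analysis of RHJDSVD}\label{sec:ref}

Put
\[
\eps_c=\frac{2\sqrt\kappa}{\kappa+1},
\]
which equals $\sqrt{1-q^2}$ when $a=1-q$ and $b=1+q$. From $(H-aI)(bI-H)\succeq0$ on $\{w^*\}^\perp$ we get the Kantorovich type inequality
\begin{equation}\label{kant}
y^THy\ge\eps_c\|y\|\,\|Hy\|,\qquad y\perp w^* .
\end{equation}

Assume $0<\Delta_k\le a/2$. The set $\{f\perp w^*:w^*+f\in\cY_k\}$ is an affine space with direction $\cZ_k=\cY_k\cap\{w^*\}^\perp$. Let $E_k$ and $F_k$ be the minima of $f^THf$ and $\|Hf\|^2$ on this set. Let $f_k$ attain $F_k$, and put $\widehat g_k=Hf_k$, so that $\widehat g_k\perp H\cZ_k$. The Rayleigh quotient of $H$ at $w^*+f$ is $f^THf/(1+\|f\|^2)$, and $a\|f\|^2\le f^THf$. Hence
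\begin{equation}\label{EF}
\Delta_k\le E_k\le2\Delta_k,\qquad aE_k\le F_k\le bE_k .
\end{equation}

\begin{lemma}\label{lem:ref}
In RHJDSVD, for $\Delta_k$ sufficiently small and a suitable sign of $\widehat w$,
\[
K\widehat w=w^*+f_k+\cO(F_k^{3/4}),\qquad\dist(\widehat g_k,\cZ_{k+1})\le\big(\eps+\cO(F_k^{1/4})\big)\|\widehat g_k\| .
\]
The smallness condition and the $\cO$-constants depend only on $a$.
\end{lemma}

\begin{proof}
Drop the index $k$. By Lemma~\ref{lem:angle}, $\widehat w$ minimizes $\|(K-\ell I)w'\|$ over unit vectors $w'\in\cW$, where $\ell=1+\cO(F)$. Note that $K-I=HK$. Comparison with $K^{-1}(w^*+f)$, whose norm is at least one, gives $\|HK\widehat w\|\le\sqrt F+\cO(F)$. Hence $K\widehat w=c(w^*+\widehat f\,)$ with $\widehat f\perp w^*$, $\widehat f=\cO(\sqrt F)$ and $c=1+\cO(F)$. By orthogonality,
\[
\|H\widehat f-\widehat g\|^2=\|H\widehat f\|^2-F=\cO(F^{3/2}).
\]
This proves the first claim, and also $(K-I)\widehat w=\widehat g+\cO(F^{3/4})$.

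We have $\widehat w=w^*+\cO(\sqrt F)$ and $\widehat w^TK\widehat w=1+\cO(F)$. So the refined triplet satisfies $\theta\ge\sigma/2$ and $z_+=w^*+\cO(\sqrt F)$. Moreover, $\widehat w=c_+z_++c_-z_-$ with $c_+-1$ and $c_-$ both $\cO(\sqrt F)$. From $\Pi(K-I)\widehat w=c_+r_++c_-r_-$ we get $\zeta=\cO(\sqrt F)$ and $r_+=\Pi\widehat g+\cO(F^{3/4})$.

Since $\widehat g\perp w^*$, we have $z_+^T\widehat g=\cO(F)$. The vector $Kz_-/\ell_-\in\cY$ equals $Jw^*+\cO(\sqrt F)$. Subtracting a multiple of $w^*+f$ gives a vector of the same form in $\cZ$. As $\widehat g\perp H\cZ$ and $HJw^*=dJw^*$, it follows that $z_-^T\widehat g=\cO(F)$. Thus $r_+=\widehat g+\cO(F^{3/4})$.

By \eqref{corr}, $y=-K\widehat t\in\cY_{k+1}$ satisfies $\|y-\widehat g\|\le\eps\sqrt F+\cO(F^{3/4})$. The vector $y-(y^Tw^*)(w^*+f)$ lies in $\cZ_{k+1}$, and it is within $\cO(F)$ of the projection of $y$ onto $\{w^*\}^\perp$. The second claim follows.
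\end{proof}

The first part of the next proof tracks two errors at once, in the spirit of Nemirovsky and Yudin's analysis of subspace minimization \cite{NY}.

\begin{theorem}\label{thm:refined}
Let $\eps<\eps'<\eps_c$. There is $\delta_0>0$, depending only on $a$ and $\eps'-\eps$, such that every run of RHJDSVD with tolerance $\eps$ and $\Delta_0\le\delta_0$ satisfies
\begin{equation}\label{ref1}
\Delta_n\le2\sqrt\kappa\left(1-\frac{(1-\eps'/\eps_c)^2}{9\sqrt\kappa}\right)^n\Delta_0 .
\end{equation}
If in addition $\kappa\ge4$ and $\eps'\le\kappa^{-1/2}/10$, then
\begin{equation}\label{ref2}
\Delta_n\le8\kappa\,\rho(\kappa,10\eps'\kappa^{1/4})^{2n}\Delta_0 .
\end{equation}
\end{theorem}

\begin{proof}
Assume $n\ge1$ and $\Delta_n>0$, and put $\nu=\eps'/\eps_c$. By Lemma~\ref{lem:ref}, at each step there is $y\in\cZ_{k+1}$ with $\|y-\widehat g_k\|\le\eps'\sqrt{F_k}$. Let $N_k=\widehat g_k^TH\widehat g_k\ge aF_k$. Since $\eps'\sqrt\kappa<2$, we have $y^THy\le9N_k$ and $\|Hy\|^2\le9bN_k$. By \eqref{kant}, $\widehat g_k^THy\ge(1-\nu)N_k$. A line search along $y$ gives
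\begin{equation}\label{dF}
1-\frac{F_{k+1}}{F_k}\ge\frac{(1-\nu)^2}9\,\frac{N_k}{bF_k}.
\end{equation}

Let $f'$ attain $E_k$ and put $g'=Hf'$, so that $g'\perp\cZ_k$. Then $\widehat g_k^Tg'=F_k$. By \eqref{kant},
\[
\eps_c\|f'\|\,\|g'\|\le f'^Tg'=f_k^Tg'=\widehat g_k^Tf'\le\sqrt{F_k}\,\|f'\|.
\]
Hence $y^Tg'\ge(1-\nu)F_k$. A second line search and \eqref{EF} give
\begin{equation}\label{dE}
1-\frac{E_{k+1}}{E_k}\ge\frac{(1-\nu)^2}9\,\frac{aF_k}{N_k}.
\end{equation}
Now use $\sqrt{(1-s)(1-t)}\le1-\sqrt{st}$ for $s,t\in[0,1]$. By \eqref{dF} and \eqref{dE}, each step multiplies $\sqrt{E_kF_k}$ by at most $1-(1-\nu)^2/(9\sqrt\kappa)$. With \eqref{EF}, this proves \eqref{ref1}.

For \eqref{ref2}, we may assume $E_n\ge\rho_0^{2n}E_0$, since otherwise the bound is immediate. We have $\widehat g_j^T\widehat g_k=F_{\max(j,k)}$. So Lemma~\ref{lem:core} applies to the vectors $H^{1/2}\widehat g_k$, the subspaces $H^{1/2}\cZ_k$ and the numbers $F_k$, with $\alpha=a$ and
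\[
\eps_k^2=b\eps'^2F_k/N_k\le\kappa\eps'^2\le1/100 .
\]
As $\nu\le1/10$, \eqref{dE} gives $-\log(1-\eps_k^2)\le12\kappa\eps'^2\log(E_k/E_{k+1})$. Summing and using $\log(1/\rho_0)\le4/\sqrt\kappa$, we find
\[
-\sum_{k<n}\log(1-\eps_k^2)\le96\,n\eps'^2\sqrt\kappa\le-n\log(1-\bar\eps^2),\qquad\bar\eps=10\eps'\kappa^{1/4}<1.
\]
Thus $F_n\le4\rho(\kappa,\bar\eps)^{2n}F_0$, and \eqref{EF} finishes the proof.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

We first show how to realize a linear model by an actual run.

\begin{lemma}\label{lem:real}
Let $a,b$ satisfy the first two conditions in \eqref{ab}, and let $S$ be symmetric with spectrum in $[a,b]\setminus\{1\}$. Let $f_0,y_0,\dots,y_{n-1}$ be linearly independent, and put $\cZ_k=\spn\{y_0,\dots,y_{k-1}\}$. On $f_0+\cZ_k$, let $f_k$ minimize $f^TSf$ in the case of HJDSVD, and $\|Sf\|$ in the case of RHJDSVD. Suppose that $\|Sf_k-y_k\|<\eps\|Sf_k\|$ for $k<n$.

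Then there are $A$ and $\tau$ satisfying \eqref{ab} and, for all small $\delta>0$, a run with tolerance $\eps$ such that, for $k\le n$,
\[
\Delta_k=\delta^2\min_{f\in f_0+\cZ_k}f^TSf+o(\delta^2),\qquad\|r_k\|=\sqrt2\,\delta\|Sf_k\|+o(\delta).
\]
\end{lemma}

\begin{proof}
Let $\widehat S=\diag(0,S)$, let $e_1$ be the first coordinate vector, and identify the domain of $S$ with $\{e_1\}^\perp$. Put $R=(I-\widehat S)^{-1}$ and $A=\tau I+R$. For large $\tau$, the matrix $A$ is positive definite, and we take $\sigma=\tau+1$. Then $H$ acts as $\widehat S$ on vectors $(x,x)$ and as $I+(R+2\tau I)^{-1}$ on vectors $(x,-x)$. So \eqref{ab} holds for large $\tau$.

We produce the subspaces
\[
\cU_k=\cV_k=R^{-1}\big(\spn\{e_1+\delta f_0\}+\cZ_k\big).
\]
On them, both extraction problems split along the two invariant subspaces just described. For small $\delta$ the extracted vector lies in the first, so $u=v$.

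The Rayleigh quotient of $\widehat S$ at $e_1+\delta f$ is $\delta^2f^TSf/(1+\delta^2\|f\|^2)$. This gives the formula for $\Delta_k$, and for HJDSVD it gives $Ru=e_1+\delta f_k+o(\delta)$, up to sign. For RHJDSVD the same expansion follows from Lemma~\ref{lem:ref}. Hence $u=e_1+\delta(I-S)f_k+o(\delta)$, and each block of $r$ equals
\[
Ru-(u^TRu)u=\delta Sf_k+o(\delta).
\]
Take $\widetilde s=\widetilde t=-\delta(I-uu^T)(I-S)y_k$. This expands $\cU_k$ to $\cU_{k+1}$. Since $u^T(I-S)y_k=\cO(\delta)$, each block of the inner residual is $\delta(Sf_k-y_k)+o(\delta)$. So \eqref{test} holds for small $\delta$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $0<a<1<b$, $a+b\le2$, $0<\eps<1$ and $n\ge1$.
\begin{enumerate}
\item[(i)] For every $0<\rho<\rho(\kappa,\eps)$ there are $A,\tau$ satisfying \eqref{ab} and runs of HJDSVD with tolerance $\eps$ and arbitrarily small $\Delta_0>0$, such that $\Delta_k\ge\rho^{2k}\Delta_0$ for $k\le n$.
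\item[(ii)] If $\eps>\eps_c$, there are $A,\tau$ satisfying \eqref{ab} and runs of RHJDSVD with tolerance $\eps$ for which $\Delta_0\to0$ and $\|r_k\|/\|r_0\|\to1$ for every $k\le n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $\rho<\rho_1<\rho(\kappa,\eps)$ and write $p=p_{\rho_1}$. By \eqref{Psi} and Lemma~\ref{lem:rho}, there is a continuous $h$ with values in $(a,b)$ such that
\begin{equation}\label{hgood}
\exp\avg{\log h}>(1-\eps^2)\avg{h/p}.
\end{equation}
For $0\le j,k\le n$ put
\begin{align*}
\Gamma_{jk}&=(1-\rho_1^2)\rho_1^{j+k}\avg{\cos((j-k)\varphi)/p}=\rho_1^{2\max(j,k)},\\
\Omega_{jk}&=(1-\rho_1^2)\rho_1^{j+k}\avg{\cos((j-k)\varphi)\,h/p}.
\end{align*}
Then $a\Gamma\preceq\Omega\preceq b\Gamma$. Let $G=[g_0,\dots,g_n]$ be square with $G^TG=\Omega$, and set $S=G\Gamma^{-1}G^T$. The spectrum of $S$ lies in $[a,b]$. After multiplying $h$ by a constant close to one, it avoids $1$.

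As in Szeg\H o's theorem, Jensen's inequality gives
\[
\avg{|Q(e^{i\varphi})|^2h/p}\ge\exp\avg{\log h}
\]
for every real polynomial $Q$ with $Q(0)=1$. So by \eqref{hgood}, the squared distance from $g_k$ to $\spn\{g_{k+1},\dots,g_n\}$ exceeds $(1-\eps^2)\|g_k\|^2$. Let $\cZ_k=\{g_k,\dots,g_n\}^\perp$, and let $y_k$ be the orthogonal projection of $g_k$ onto $\cZ_{k+1}$. Then $\|g_k-y_k\|<\eps\|g_k\|$ and $0\ne y_k\perp\cZ_k$. Hence $y_0,\dots,y_{k-1}$ span $\cZ_k$.

Put $f_k=S^{-1}g_k$. Since $g_j^Tf_k=\Gamma_{jk}$, we have $f_0-f_k\in\cZ_k$. Also $Sf_k\perp\cZ_k$. Thus $f_k$ minimizes $f^TSf$ on $f_0+\cZ_k$, with value $\rho_1^{2k}>0$. In particular $f_0\notin\cZ_n$. Now apply Lemma~\ref{lem:real}.

(ii) Let $S=\diag(a,b,a,\dots,a)$ have order $n+2$. Let $\widehat g=(\sqrt b,\sqrt a,0,\dots,0)^T$ and $f_0=S^{-1}\widehat g$. The cosine of the angle between $\widehat g$ and $S\widehat g$ is $\eps_c$. So the projection $y$ of $\widehat g$ onto $\{S\widehat g\}^\perp$ satisfies $\|\widehat g-y\|=\eps_c\|\widehat g\|$. Put $y_k=y+\beta e_{k+3}$, where the $e_j$ are the coordinate vectors and $\beta>0$ is so small that $\|\widehat g-y_k\|<\eps\|\widehat g\|$. Every $y_k$ is orthogonal to $S\widehat g$, while $f_0$ is not. Hence $Sf_0\perp S\cZ_k$, and $f_k=f_0$ for all $k$. Apply Lemma~\ref{lem:real} again.
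\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sharp}(i) together settle the question for HJDSVD.

\begin{corollary}\label{cor:exact}
Fix $a,b$ as above and $0<\eps<1$, and let $\rho=\rho(\kappa,\eps)$. Let $\mathcal R_n(\delta)$ be the supremum of $\sqrt{\Delta_n/\Delta_0}$ over all $A,\tau$ satisfying \eqref{ab} and all runs of HJDSVD with tolerance $\eps$ and $0<\Delta_0\le\delta$. Then for every $n$,
\[
\rho^n\le\lim_{\delta\to0}\mathcal R_n(\delta)\le\frac{2\rho^n}{1+\rho^{2n}} .
\]
\end{corollary}

On the same matrices, the exact method obeys \eqref{main} with $\eps=0$. So the gap between $\rho(\kappa,\eps)$ and $\rho_0$ is due entirely to the inexact solves.

\section{JDSVD type methods with deflation and restarts}\label{sec:defl}

Suppose that some triplets $(\sigma_i,u_i,v_i)$ have been computed exactly and are deflated as in \cite{HJ}. The subspaces and the corrections then lie in the orthogonal complement of the vectors $[u_i^T,\pm v_i^T]^T$. This complement is invariant under $C$. In suitable orthonormal bases, the restriction of $C$ to it is the augmented matrix of a smaller matrix, and the deflated method is the method of Section~\ref{sec:methods} for that matrix. Theorems~\ref{thm:main} and~\ref{thm:refined} therefore apply, with \eqref{q} and \eqref{ab} referring to the remaining eigenvalues.

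If HJDSVD is restarted with subspaces that contain the current $u$ and $v$, then $w$ is retained and $\Delta_k$ is unchanged. Hence \eqref{main} holds for each cycle, with $n$ the cycle length.

\section{Practical stopping criteria for inner iterations}\label{sec:stop}

We measure the cost of inexactness in HJDSVD by $\log\rho_0/\log\rho(\kappa,\eps)$. This is the worst-case number of outer iterations per digit, relative to the Chebyshev rate of the exact method.

As $\kappa\to\infty$, this ratio tends to one if and only if $\eps\kappa^{1/4}\to0$. Sufficiency follows from \eqref{mimic}. Conversely, if the ratio tends to one, then $1-\rho\sim2\kappa^{-1/2}$ and $\rho-\rho_0=o(\kappa^{-1/2})$, so \eqref{loss} gives $\eps=o(\kappa^{-1/4})$.

For a chosen $0<\beta\le1$, we therefore propose the test \eqref{test} with
\begin{equation}\label{crit}
\eps\le\frac{\beta^{5/4}}{8\,\kappa^{1/4}}\quad\text{for HJDSVD},\qquad
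\eps<\frac{\beta^{5/4}}{80\,\kappa^{1/2}}\quad\text{for RHJDSVD with }\kappa\ge4 .
\end{equation}
By \eqref{mimic}, Theorem~\ref{thm:main} and \eqref{ref2}, the local convergence factor is then at most $\rho_0(e^{2\beta}\kappa)$. For large $\kappa$, this increases the iteration bound by a factor of about $e^\beta$.

For example, $\beta=0.1$ costs about $11\%$ more iterations. For HJDSVD it allows $\eps=10^{-3}$ up to $\kappa=2400$, and $\eps=10^{-4}$ up to $\kappa=2.4\times10^7$. On the other hand, RHJDSVD with $\eps=0.01$, the largest tolerance allowed in \cite{HJ}, can stagnate once $1-q<5\times10^{-5}$.

In computations $\kappa$ has to be estimated, for instance from the harmonic Ritz values. Such an estimate is heuristic, whereas the guarantees above need a valid upper bound.

\section{Conclusions}\label{sec:concl}

We have analyzed complete runs of the inexact HJDSVD and RHJDSVD methods under the usual residual test. For HJDSVD the worst-case convergence factor is exactly $\rho(\kappa,\eps)$, and the Chebyshev rate survives precisely for tolerances small compared with $\kappa^{-1/4}$. For RHJDSVD, convergence at a rate independent of the dimension is guaranteed below $2\sqrt\kappa/(\kappa+1)$ and fails above it. The refined extraction thus needs more accurate inner solves in the worst case.

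We have not determined the exact convergence factor of RHJDSVD below its threshold, and our results for that method are local. The standard extraction, varying shifts and inexact deflation are not covered.

\end{document}
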